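\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Adm}{\mathbf{Adm}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{The converse of Mazur's inequality over a perfect field}
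\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the types of the weakly admissible filtrations on a $G$-isocrystal, for any reductive group $G$ over $\Qp$ and any perfect residue field $k$. Mazur's inequality is the only constraint as soon as $k$ has more than $p^{r}$ elements, where $r$ is the absolute semisimple rank of $G$. This bound is sharp, and we list the exceptional fields for every quasi-split group. Over any finite field, the missing inequalities are given by Schubert calculus on a Springer fiber. We also find the unramified groups for which Laffaille's theorem holds with hyperspecial points.
\end{abstract}
\maketitle

\section{Introduction}

Mazur's inequality compares the Hodge polygon of a lattice in an isocrystal with the Newton polygon of that isocrystal. Over an algebraically closed residue field it has a converse: see \cite{KoRa03,FoRa05} for $GL_{n}$, \cite{Ga10} for unramified groups and \cite{He16} for a parahoric version. The analogous existence theorem for weakly admissible filtrations is \cite[Th\'eor\`eme 3]{FoRa05} for quasi-split groups, and it is extended in \cite[9.5.10]{DaOrRa10}. Isocrystals of arithmetic origin, however, come with their own residue field, usually a finite one. This paper determines which Hodge types occur when that field may not be enlarged.

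We work in the framework of Cornut \cite{Co15}. Let $k$ be a perfect field of characteristic $p$, $K=W(k)[\frac{1}{p}]$, $G$ a reductive group over $\Qp$, and $\varphi=b\sigma$ with $b\in G(K)$. Let $X$ be the extended Bruhat-Tits building of $G_{K}$, with its vector-valued distance $\mathbf{d}$ and its action $x\mapsto x+\cF$ of the $\mathbb{R}$-filtrations. For a type $\mu$ and a filtration $\cF$, put
\[
X_{\varphi}(\mu)=\{x\in X:\mathbf{d}(\varphi x,x)=\mu\},\qquad X_{\varphi}(\cF)=\{x\in X:\varphi x+\cF=x\}.
\]
Extending a theorem of Laffaille \cite{Laf80}, Cornut shows that $X_{\varphi}(\cF)\neq\emptyset$ exactly when $(\varphi,\cF)$ is weakly admissible. Writing $\nu$ for the Newton type of $\varphi$ and $\mu^{\sharp}$ for the Galois average of $\mu$, he deduces that
\begin{equation}
X_{\varphi}(\mu)\neq\emptyset\iff\nu\leq\mu^{\sharp}\label{eq:conv}
\end{equation}
if $G$ is unramified and $k$ is algebraically closed \cite[Theorem 10]{Co15}. He expects the first hypothesis to be unnecessary. He notes, as Fontaine and Rapoport did, that (\ref{eq:conv}) can fail for $k=\mathbb{F}_{p}$. He also leaves open whether $X_{\varphi}(\cF)$ contains hyperspecial points. We deal with these three questions.

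To see what goes wrong over a small field, take $G=GL(V)$ with $\dim V=n$, and $k=\mathbb{F}_{p^{s}}$. Then $\gamma=\varphi^{s}$ is linear, and a filtration $\cF$ gives $s$ filtrations $\cF,\varphi\cF,\dots,\varphi^{s-1}\cF$, which vary independently for the Zariski topology. Weak admissibility is a semistability condition on this configuration, tested on the $\gamma$-stable subspaces. If $\varphi=\sigma$ and $\mu=(n-1,-1,\dots,-1)$, the configuration consists of $s$ lines. Their span is $\varphi$-stable, and it violates weak admissibility unless it is the whole space. So (\ref{eq:conv}) requires $s\geq n$.

This turns out to be the worst case. Our main result (Theorem~\ref{thm:main}) is that for \emph{any} reductive group $G$, of absolute semisimple rank $r$,
\begin{equation}
\#k>p^{r}\quad\Longrightarrow\quad(\ref{eq:conv})\text{ holds for all }b\text{ and }\mu.\label{eq:bound}
\end{equation}
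For quasi-split $G$, the same theorem gives the exact list of the fields over which (\ref{eq:conv}) always holds. For instance, if $G$ is split and almost simple, they are the fields whose degree over $\mathbb{F}_{p}$ is at least the following number:
\begin{equation}
\begin{array}{c|c|c|c|c}
\text{type} & A_{r} & B_{r},\ C_{r},\ D_{r},\ E_{r} & F_{4} & G_{2}\\
\hline \text{degree} & r+1 & r & 3 & 2
\end{array}\label{eq:table}
\end{equation}
By \cite[Proposition 1.3]{FoRa05}, it follows that an isocrystal of rank $n$ over a perfect field with at least $p^{n}$ elements contains lattices of all the Hodge types allowed by Mazur's inequality, and that this fails over every smaller field.

We also treat the exceptional fields. For any $G$, any $k=\mathbb{F}_{p^{s}}$ and any $b$, Theorem~\ref{thm:finite} says that $X_{\varphi}(\mu)\neq\emptyset$ if and only if
\begin{equation}
[Y]\cdot[S_{w_{1}}]\cdots[S_{w_{s}}]\neq0\quad\Longrightarrow\quad\sum_{i=1}^{s}w_{i}^{-1}\sigma^{i}(\mu)\leq s\,\nu_{Y}.\label{eq:introineq}
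\end{equation}
Here the $S_{w}$ are the Schubert varieties, $Y$ runs through the irreducible components of the variety of Borel subgroups containing $\gamma=\varphi^{s}$, and $\nu_{Y}$ is a Weyl conjugate of $\nu$. The same theorem contains a representation-theoretic criterion involving the centralizer of $\gamma$, which need not be reductive.

Finally, let $G$ be unramified and let $\cF$ be a weakly admissible $\mathbb{Z}$-filtration satisfying the Kottwitz condition. Theorem~\ref{thm:vertex} shows that $X_{\varphi}(\cF)$ contains a conjugate of a vertex of the building of $G$ over $\Qp$, and that any given vertex may be the only one. Thus Laffaille's theorem holds with hyperspecial points exactly when the adjoint group of $G$ is a product of groups $\Res_{F/\Qp}PGL_{n}$.

\begin{rem}
For infinite $k$, our proof is a mild variant of the generic point argument of \cite{FoRa05}, and the substance of the paper is the finite case. There, for general linear groups, Breuil and Schneider \cite{BrSc07} and Hellmann \cite{Hel11} found when a weakly admissible filtration exists for \emph{some} Frobenius with a given semisimplification, while here the Frobenius itself is given. Hellmann also proves, in his setting, that weak admissibility is Zariski open and insensitive to the field of coefficients. The link with invariant theory is due to Totaro \cite{To96} for algebraically closed $k$. The passage from semistability to Schubert calculus follows \cite{Kly98,BeSj00,KaLeMi09}, and for $b=1$ the inequalities (\ref{eq:introineq}) describe a slice of their eigencone. The reduction to the vertices of a dominant weight polytope, which we use for (\ref{eq:bound}), was applied to tensor squares in \cite{ChKuMa17,GaWa23}.
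\end{rem}

Reductive groups are connected unless otherwise stated. In sections~\ref{sec:fil} to~\ref{sec:mazur}, we allow Hodge filtrations defined over any finite extension $L$ of $K$. The statements above correspond to $L=K$, and in general $[L:\Qp]$ takes over the role of $[k:\mathbb{F}_{p}]$. Our references are \cite{Co20} for filtrations and \cite{BrTi72,Ti79} for buildings.

\section{Filtered Isocrystals\label{sec:fil}}

This section fixes the notation for types (\ref{sub:types}) and filtrations (\ref{sub:fil}), states the results of \cite{Co15} that we need (\ref{sub:cornut}), and recalls why Mazur's inequality holds (\ref{sub:mazur}).

\subsection{~\label{sub:types}}

Let $\breve{K}=W(\overline{k})[\frac{1}{p}]$, and let $\Omega$ be an algebraically closed extension of $K$ containing $\breve{K}$ and $L$. Let $\Qb$ be the algebraic closure of $\Qp$ in $\Omega$ and $\Gamma=\Gal(\Qb/\Qp)$. Choose a Borel pair $T\subset B$ of $G_{\Qb}$, with Weyl group $W$, longest element $w_{0}$ and Dynkin diagram $\Delta$, so that $r=\#\Delta$. Put $\fa=X_{\ast}(T)\otimes\mathbb{R}$ and let $\bC\subset\fa$ be the dominant cone. The group $\Gamma$ acts on $\Delta$, $\fa$ and $\bC$ through a finite quotient, and $x^{\sharp}$ is the average of the orbit of $x\in\fa$.

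Fix a faithful representation $\tau$ of $G$ on a $\Qp$-vector space $V$. It defines a scalar product $\scal{x}{y}=\sum_{\omega}\omega(x)\omega(y)$ on $\fa$, where $\omega$ runs through the weights of $\tau$ with multiplicities. This product is invariant under $W$ and $\Gamma$. We write $x\leq y$ if $y-x$ is a non-negative combination of simple coroots, or equivalently if $\scal{x}{z}\leq\scal{y}{z}$ for all $z\in\bC$. For $x\in\bC\cap X_{\ast}(T)$, we denote by $V(x)$ the irreducible representation of $G_{\Qb}$ with highest weight $\scal{x}{-}$.

\subsection{~\label{sub:fil}}

For an extension $E$ of $\Qp$, let $\bF(G_{E})$ be the set of $\mathbb{R}$-filtrations on the standard fiber functor of $G$ over $E$. These sets satisfy Galois descent. We recall their structure for $E=\Qb$ or $\Omega$, see \cite{Co20}.

The set $\bF(G_{E})$ is covered by the apartments $X_{\ast}(T')\otimes\mathbb{R}$ of the maximal tori $T'$, and any two filtrations lie in a common apartment. We view $\fa$ as the apartment of $T$. Every filtration is $gx$ for some $g\in G(E)$ and a unique $x\in\bC$, its type. Its stabilizer is a parabolic subgroup containing $gBg^{-1}$, and the filtration lies in the apartment of every maximal torus of this subgroup. The filtrations of type $x$ form a flag variety $\Fl_{x}$. The filtration of a cocharacter $\lambda$ is fixed by $g$ if and only if $\lambda(t)g\lambda(t)^{-1}$ has a limit at $t=0$.

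Let $V_{E}=U_{0}\supset U_{1}\supset\cdots$ be the steps of a filtration $\cF$ on $V_{E}$, and let $a_{0}<a_{0}+a_{1}<\cdots$ be its jumps. With similar notation for $\cF'$, set
\begin{equation}
\scal{\cF}{\cF'}=\sum_{j,l}a_{j}a'_{l}\dim(U_{j}\cap U'_{l}).\label{eq:scal}
\end{equation}
This pairing extends the scalar product of $\fa$, and it is invariant under $G(E)$ and $\mathrm{Aut}(E/\Qp)$. It defines a CAT(0) metric whose geodesics are the segments of the apartments, and $\scal{\cF}{-}$ is concave along them. By invariance, for $x,z\in\bC$,
\begin{equation}
\scal{hx}{gz}=\scal{w^{-1}x}{z}\qquad\text{if }h^{-1}g\in BwB.\label{eq:pos}
\end{equation}
Recall that $w^{-1}x\leq w'^{-1}x$ if $w'\leq w$ in the Bruhat order. In particular $\scal{hx}{gz}\geq\scal{w_{0}x}{z}$, with equality when $hx$ lies in the open orbit of the stabilizer of $gz$ on $\Fl_{x}$.

\subsection{~\label{sub:cornut}}

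Fix $\varphi=b\sigma$ with $b\in G(K)$. Its slope graduation defines opposed $\varphi$-stable filtrations $\cF_{N}$ and $\cF_{N}^{\iota}$ in $\bF(G_{K})$, of types $\nu$ and $-w_{0}\nu$. The type of a $\varphi$-stable element of $\bF(G_{K})$ is defined over $K$ and fixed by $\sigma$, so it is $\Gamma$-invariant. This applies to $\nu$. Let $\bC(G_{L})\subset\bC$ be the set of types of the elements of $\bF(G_{L})$. For $\mu\in\bC(G_{L})$, let $\Adm_{\varphi}(\mu)$ be the set of $\cF\in\bF(G_{L})$ of type $\mu$ such that $(\varphi,\cF)$ is weakly admissible.

\begin{thm}[{\cite[Theorems 7 and 12, \S3.1 and \S3.3]{Co15}}]\label{thm:cornut}
For $\cF\in\bF(G_{L})$, the pair $(\varphi,\cF)$ is weakly admissible if and only if
\[
\scal{\cF}{\Xi}\leq\scal{\cF_{N}}{\Xi}\qquad\text{for every }\varphi\text{-stable }\Xi\in\bF(G_{K}).
\]
If $L=K$, this holds if and only if the convex set $X_{\varphi}(\cF)$ is non-empty, and therefore $X_{\varphi}(\mu)\neq\emptyset$ if and only if $\Adm_{\varphi}(\mu)\neq\emptyset$.
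\end{thm}

\subsection{~\label{sub:mazur}}

The following form of Mazur's inequality is standard.

\begin{lem}\label{lem:mazur}
If $\Adm_{\varphi}(\mu)\neq\emptyset$, then $\nu\leq\mu^{\sharp}$.
\end{lem}

\begin{proof}
Let $z\in\bC$ be integral and $\Gamma$-invariant. Then $V(z)$ is isomorphic to its Galois conjugates, so a multiple of it is defined over $\Qp$. The resulting filtered isocrystal is weakly admissible, with largest slope $\scal{\nu}{z}$ and largest Hodge jump $\scal{\mu}{z}$. On its isoclinic quotient of largest slope, the Newton degree is at most the Hodge degree. Hence $\scal{\nu}{z}\leq\scal{\mu}{z}$. For an arbitrary integral $z\in\bC$, we get $\scal{\mu^{\sharp}-\nu}{z}=\scal{\mu-\nu}{z^{\sharp}}\geq0$.
\end{proof}

\section{Infinite Residue Fields\label{sec:infinite}}

In this section $k$ is infinite. We check that $L$ is still large enough to contain the generic points used in \cite{FoRa05}.

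\begin{lem}\label{lem:trdeg}
The field $K$ has infinite transcendence degree over $\Qp$.
\end{lem}

\begin{proof}
Suppose that $K$ is algebraic over $\Qp(t_{1},\dots,t_{n})$. Let $R_{j}\subset K$ be the compact $\mathbb{Z}_{p}$-module spanned by the monomials of degree $\leq j$ in the $t_{l}$. Consider the polynomials of degree $\leq j$ with coefficients in $R_{j}$ whose leading coefficient has absolute value $\geq1/j$. By continuity of roots, their roots in $K$ form a compact set. These sets cover $K$. By Baire's theorem $K$ is locally compact, so $k$ is finite, a contradiction.
\end{proof}

\begin{prop}\label{prop:infinite}
If $\mu\in\bC(G_{L})$ and $\nu\leq\mu^{\sharp}$, then $\Adm_{\varphi}(\mu)\neq\emptyset$.
\end{prop}

\begin{proof}
Let $m$ be a common denominator of the slopes of $(V_{\breve{K}},\varphi)$. By the Dieudonn\'e-Manin classification, the solutions of the equations $\varphi^{m}v=p^{j}v$, $j\in\mathbb{Z}$, span a $\mathbb{Q}_{p^{m}}$-structure on $V_{\breve{K}}$ for which all sub-isocrystals are rational \cite[\S1]{FoRa05}. Adjoin to $\mathbb{Q}_{p^{m}}$ the coordinates of a basis of this structure. We get a finitely generated extension $F\subset\Omega$ of $\Qp$ over which the stabilizers of all $\varphi$-stable filtrations are defined.

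Since $\Fl_{\mu}$ has an $L$-point, a big cell gives an open immersion $\mathbb{A}^{n}\hookrightarrow\Fl_{\mu}$ defined over $L$. Enlarging $F$, we may assume that it is defined over $L\cap F$. By Lemma~\ref{lem:trdeg}, $L$ contains $n$ elements which are algebraically independent over $F$. They give a filtration $\cF\in\Fl_{\mu}(L)$ which lies in every non-empty open subset defined over $F$.

Let $\Xi\in\bF(G_{K})$ be $\varphi$-stable, of type $z$. Then $\cF$ is in the open orbit of the stabilizer of $\Xi$, and $z$ is $\Gamma$-invariant. Therefore
\[
\scal{\cF}{\Xi}=\scal{w_{0}\mu}{z}=\scal{w_{0}\mu^{\sharp}}{z}\leq\scal{w_{0}\nu}{z}\leq\scal{\cF_{N}}{\Xi},
\]
and we conclude by Theorem~\ref{thm:cornut}.
\end{proof}

\section{Finite Residue Fields\label{sec:finite}}

In this section $k=\mathbb{F}_{p^{s}}$. We define semistable families of filtrations (\ref{sub:ss}), attach some geometric and representation-theoretic data to $\varphi$ (\ref{sub:data}), and use them to decide when $\Adm_{\varphi}(\mu)$ is non-empty (Theorem~\ref{thm:finite}). Algebraic groups and varieties are taken over $\Qb$.

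\subsection{~\label{sub:ss}}

Let $\Sigma=\Hom_{\Qp}(L,\Qb)$. It is a transitive $\Gamma$-set with $d=[L:\Qp]$ elements. A type $\mu\in\bC(G_{L})$ has conjugates $\mu_{i}=i(\mu)\in\bC$ for $i\in\Sigma$, with
\[
\mu_{\theta i}=\theta\mu_{i}\quad(\theta\in\Gamma)\qquad\text{and}\qquad\sum_{i}\mu_{i}=d\,\mu^{\sharp}.
\]
Write $\varphi^{n}=b_{n}\sigma^{n}$ for $n\in\mathbb{Z}$, and let $\gamma=b_{s}\in G(K)$, with Jordan decomposition $\gamma=\gamma_{ss}u$. In any representation, the part of slope $\eta$ is the sum of the eigenspaces of $\gamma_{ss}$ for the eigenvalues of valuation $s\eta$. Thus $\cF_{N}$ and $\cF_{N}^{\iota}$ are opposite vectors in the apartment of any maximal torus containing $\gamma_{ss}$. If $\gamma$ fixes a filtration $\Xi$, the stabilizer of $\Xi$ contains such a torus, so that
\begin{equation}
\scal{\cF_{N}^{\iota}}{\Xi}=-\scal{\cF_{N}}{\Xi}\qquad\text{for }\Xi\in\bF(G_{\Qb})^{\gamma}.\label{eq:opp}
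\end{equation}

\begin{defn}
A finite family $(\cF_{i})$ in $\bF(G_{\Qb})$ is \emph{$\gamma$-semistable} if the function
\[
f(\Xi)=\sum_{i}\scal{\cF_{i}}{\Xi}-d\scal{\cF_{N}}{\Xi}
\]
is $\leq0$ on $\bF(G_{\Qb})^{\gamma}$.
\end{defn}

\subsection{~\label{sub:data}}

Let $\cB=G/B$, let $S_{w}\subset\cB$ be the closure of $BwB/B$, and let $\cB^{\gamma}$ be the fixed locus of $\gamma$. The morphism $\cB^{\gamma}\rightarrow T$ which sends $gB$ to the projection of $g^{-1}\gamma g\in B$ takes conjugates of $\gamma_{ss}$ as values. It has finite image, so it has a constant value $t_{Y}$ on each irreducible component $Y$ of $\cB^{\gamma}$. Define $\nu_{Y}\in\fa$ by $\omega(\nu_{Y})=\frac{1}{s}v_{p}(\omega(t_{Y}))$ for $\omega\in X^{\ast}(T)$. A point of $Y$ has a representative $g$ with $g^{-1}\gamma_{ss}g=t_{Y}$, and then $\cF_{N}=g\nu_{Y}$. Hence $\nu_{Y}\in W\nu$ and
\begin{equation}
\scal{\cF_{N}}{gz}=\scal{\nu_{Y}}{z}\qquad\text{for }gB\in Y,\ z\in\bC.\label{eq:nuY}
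\end{equation}

Let $Z\subset H$ be the centralizers of $\gamma$ and $\gamma_{ss}$ in $G$. The group $H$ is reductive, possibly disconnected, and it preserves the slope decomposition $V_{\Qb}=\oplus_{\eta}V_{\eta}$. If $\mu$ is rational and $m\geq1$ is such that $m\mu$ and $m\nu$ are integral, we define a representation of $G$ and a character of $H$ by
\[
E_{m}=\bigotimes_{i\in\Sigma}V(m\mu_{i}),\qquad\chi_{m}(h)=\prod_{\eta}\det(h\vert V_{\eta})^{md\eta}.
\]

\begin{thm}\label{thm:finite}
For $\mu\in\bC(G_{L})$, the following conditions are equivalent:
\begin{enumerate}
\item $\Adm_{\varphi}(\mu)\neq\emptyset$.
\item There is a $\gamma$-semistable family of types $(\mu_{i})_{i\in\Sigma}$.
\item For every irreducible component $Y$ of $\cB^{\gamma}$ and every family $(w_{i})$ in $W$ such that $[Y]\cdot\prod_{i}[S_{w_{i}}]\neq0$ in the Chow ring of $\cB$,
\begin{equation}
\sum_{i}w_{i}^{-1}\mu_{i}\leq d\,\nu_{Y}.\label{eq:ineq}
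\end{equation}
\end{enumerate}
If $\mu$ is rational, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\Hom_{Z}(E_{m},\chi_{m})\neq0$ for some $m$ as above.
\end{enumerate}
\end{thm}

\begin{rem}
So the types of the weakly admissible filtrations form a convex polyhedron in $\bC(G_{L})$. If $\gamma$ is regular, then $\cB^{\gamma}$ is finite and only $w_{i}=w_{0}$ occurs in $(3)$. Since $w_{0}\nu\leq\nu_{Y}$, Mazur's inequality is then sufficient, whatever the size of $k$.
\end{rem}

\subsection{$(2)\Leftrightarrow(3)$}

We prove slightly more, for later use.

\begin{prop}\label{prop:schubert}
Let $(\mu_{i})$ be any finite family in $\bC$. The $\gamma$-semistable families of these types form an open subset of $\prod_{i}\Fl_{\mu_{i}}$, which is non-empty if and only if condition $(3)$ holds for $(\mu_{i})$.
\end{prop}

\begin{proof}
Consider a family $\cF_{i}=h_{i}\mu_{i}$. Every element of a parabolic subgroup lies in one of its Borel subgroups, so the filtrations fixed by $\gamma$ are the $gz$ with $gB\in\cB^{\gamma}$ and $z\in\bC$. If $gB\in Y$ and $h_{i}^{-1}g\in Bw'_{i}B$, then (\ref{eq:pos}) and (\ref{eq:nuY}) give
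\begin{equation}
f(gz)=\Big\langle\sum_{i}w_{i}'^{-1}\mu_{i}-d\,\nu_{Y},\,z\Big\rangle\qquad\text{for all }z\in\bC.\label{eq:linear}
\end{equation}
Call $(Y,(w_{i}))$ \emph{bad} if (\ref{eq:ineq}) fails. By (\ref{eq:linear}), the family is not $\gamma$-semistable exactly when $(Y,(w'_{i}))$ is bad for some $Y$ and some $gB\in Y$. Moreover, if $w'_{i}\leq w_{i}$ for all $i$ and $(Y,(w_{i}))$ is bad, then so is $(Y,(w'_{i}))$. The set of $(h_{i}B)\in\prod_{i}\cB$ giving non-semistable families is therefore the union, over the bad pairs, of the sets
\[
D(Y,(w_{i}))=\Big\{(h_{i}B):Y\cap\bigcap_{i}h_{i}S_{w_{i}}\neq\emptyset\Big\}.
\]
These are closed because $Y$ is projective. Since $\prod_{i}\cB\rightarrow\prod_{i}\Fl_{\mu_{i}}$ is proper and surjective, the openness follows.

By Kleiman's theorem \cite{Kl74}, for general $(h_{i})$ the above intersection is empty or purely of the expected dimension. It is then non-empty exactly when $[Y]\cdot\prod_{i}[S_{w_{i}}]\neq0$. So this product is non-zero if and only if $D(Y,(w_{i}))=\prod_{i}\cB$. As $\prod_{i}\cB$ is irreducible, the finitely many bad sets cover it if and only if one of them does, that is, if and only if $(3)$ fails.
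\end{proof}

\subsection{$(1)\Leftrightarrow(2)$}

For $i\in\Sigma$, let $0\leq n_{i}<s$ be such that $i\vert K=\sigma^{n_{i}}$. To a filtration $\cF\in\Fl_{\mu}(L)$ we attach the filtrations $\cF_{i}=b_{n_{i}}\cdot i(\cF)$, of types $\mu_{i}$.

\begin{lem}\label{lem:descent}
The pair $(\varphi,\cF)$ is weakly admissible if and only if $(\cF_{i})_{i\in\Sigma}$ is $\gamma$-semistable.
\end{lem}

\begin{proof}
The group $\widetilde{\Gamma}=\{(\theta,n)\in\Gamma\times\mathbb{Z}:\theta\vert K=\sigma^{n}\}$ acts on $\bF(G_{\Qb})$ by $\Xi\mapsto b_{n}\cdot\theta(\Xi)$. This action preserves the pairing, and its fixed points are the $\varphi$-stable elements of $\bF(G_{K})$. The central element $(1,s)$ acts as $\gamma$, and $(\theta,n)$ maps $\cF_{i}$ to $\gamma^{j}\cF_{\theta i}$ for some $j\in\mathbb{Z}$. Thus $\bF(G_{\Qb})^{\gamma}$ and the function $f$ on it are $\widetilde{\Gamma}$-invariant. The $\cF_{i}$ all lie in the orbit of $\cF$, so at a fixed point $\Xi$ of $\widetilde{\Gamma}$,
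\[
f(\Xi)=d\left(\scal{\cF}{\Xi}-\scal{\cF_{N}}{\Xi}\right).
\]
By Theorem~\ref{thm:cornut}, it remains to see that if $f$ takes a positive value, it does so at a fixed point of $\widetilde{\Gamma}$.

Only finitely many linear forms occur in (\ref{eq:linear}), so $f$ has a maximum $c>0$ on the elements of norm $1$ in $\bF(G_{\Qb})^{\gamma}$. Suppose it is attained at two distinct points. Their midpoint $\Xi$ is fixed by $\gamma$ and has norm $<1$. By (\ref{eq:opp}), $f$ is a sum of concave functions, so $f(\Xi)\geq c$. Rescaling $\Xi$ gives a value $>c$, which is absurd. The maximum is therefore attained at a single point, which $\widetilde{\Gamma}$ must fix.
\end{proof}

This proves $(1)\Rightarrow(2)$. Conversely, the families $(i(\cF))_{i}$ with $\cF\in\Fl_{\mu}(L)$ are Zariski dense in $\prod_{i}\Fl_{\mu_{i}}$. Indeed $\Fl_{\mu}$ contains an open affine space $\mathbb{A}_{L}^{n}$, and $L^{n}$ is a $\Qp$-structure on the vector space $\prod_{i}\Qb^{n}$. The translated families $(\cF_{i})$ are also dense. Under $(2)$, one of them is $\gamma$-semistable by the openness in Proposition~\ref{prop:schubert}, and $(1)$ follows.

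\subsection{$(2)\Leftrightarrow(4)$}

Let $(\cF_{i})$ be a family of rational types $(\mu_{i})_{i\in\Sigma}$. The stabilizer of $\cF_{i}$ preserves a unique line in $V(m\mu_{i})$. Let $e_{m}\in E_{m}$ span the tensor product of these lines. The vectors $e_{m}$ of the various families span $E_{m}$, so the next proposition completes the proof of Theorem~\ref{thm:finite}.

\begin{prop}
The family $(\cF_{i})$ is $\gamma$-semistable if and only if $\ell(e_{m})\neq0$ for some $m$ and some $\ell\in\Hom_{Z}(E_{m},\chi_{m})$.
\end{prop}

\begin{proof}
View $e_{m}$ as a vector in the $H$-module $A=E_{m}\otimes\chi_{m}^{-1}$. Let $\lambda$ be a cocharacter of $H$, with filtration $\Xi$. Then $\gamma$ fixes $\Xi$ if and only if $\lambda(t)u\lambda(t)^{-1}$ has a limit at $0$. The smallest weight of $\lambda$ occurring in the $i$-th factor of $e_{m}$ depends only on $\Xi$. Computing it in an apartment containing $\Xi$ and $\cF_{i}$, we find $m\scal{\cF_{i}}{\Xi}$. The weight of $\chi_{m}\circ\lambda$ is $md\scal{\cF_{N}}{\Xi}$. Hence the smallest weight of $\lambda$ occurring in $e_{m}\in A$ is $mf(\Xi)$.

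By (\ref{eq:linear}), if $f$ takes a positive value, it does so at some $\Xi$ of integral type, and such a $\Xi$ comes from a cocharacter of $H$ by~\ref{sub:ss}. So the family fails to be $\gamma$-semistable if and only if some cocharacter $\lambda$ of $H$ satisfies
\begin{equation}
\lim_{t\rightarrow0}\lambda(t)u\lambda(t)^{-1}\text{ exists}\quad\text{and}\quad\lim_{t\rightarrow0}\lambda(t)e_{m}=0\text{ in }A.\label{eq:HM}
\end{equation}

Suppose that there is no such $\lambda$. Let $H$ act on $H\times A$, by conjugation on the first factor. The Hilbert-Mumford theorem \cite[Theorem 1.4]{Ke78} says that if an orbit closure in an affine variety meets a closed invariant subset, then that subset is reached along a cocharacter. Apply it to $H^{\circ}$, which has finite index in $H$: the closure of $H\cdot(u,e_{m})$ does not meet $H\times\{0\}$. So there is an $H$-invariant function $P$ on $H\times A$ which vanishes on $H\times\{0\}$ but not at $(u,e_{m})$. We may take it homogeneous of some degree $j\geq1$ in $A$. Since $Z$ is the centralizer of $u$ in $H$, the polynomial $P(u,-)$ defines a $Z$-equivariant linear map $\mathrm{Sym}^{j}E_{m}\rightarrow\chi_{jm}$ which does not vanish on $e_{m}^{j}$. Under $G^{\Sigma}$, this vector generates a copy of $E_{jm}$, in which it is a multiple of $e_{jm}$. Restricting to that copy gives $\ell$.

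Conversely, let $\ell\in A^{\ast}$ be $Z$-invariant and let $\lambda$ satisfy (\ref{eq:HM}). Let $\mathcal{O}$ be the $H^{\circ}$-conjugacy class of $u$. The formula $huh^{-1}\mapsto h\ell$ defines a morphism $\mathcal{O}\rightarrow A^{\ast}$. There are finitely many unipotent classes, all of even dimension, so $\overline{\mathcal{O}}\setminus\mathcal{O}$ has codimension $\geq2$. Regular functions on $\mathcal{O}$ thus extend to the normalization of $\overline{\mathcal{O}}$, and they are integral over $\Qb[\overline{\mathcal{O}}]$. Pull them back along $t\mapsto\lambda(t)u\lambda(t)^{-1}$, which extends to a morphism $\mathbb{A}^{1}\rightarrow\overline{\mathcal{O}}$. The coordinates of $\lambda(t)\ell$ are then Laurent polynomials which are integral over $\Qb[t]$, so they are polynomials. Letting $t$ go to $0$ in $\ell(e_{m})=(\lambda(t)\ell)(\lambda(t)e_{m})$, we get $\ell(e_{m})=0$.
\end{proof}

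\section{Mazur's Inequality\label{sec:mazur}}

In this section, we find when Mazur's inequality implies all the others (Theorem~\ref{thm:main}). For the positive part, we reduce to the vertices of a polytope (\ref{sub:polytope}), and at each vertex we build a semistable family out of explicit closed polygons (\ref{sub:polygons} and~\ref{sub:suff}). The same vertices provide the counterexamples (\ref{sub:nec}).

\subsection{~}

Suppose first that $k$ is finite, and keep the notation of section~\ref{sec:finite}. A non-empty connected subdiagram $J\subset\Delta$ is \emph{isolated} if it is a connected component of the union $\Gamma J$ of its conjugates. Let $\Gamma_{J}$ be its stabilizer and $d_{J}$ the smallest size of an orbit of $\Gamma_{J}$ on $\Sigma$. Put
\[
n_{J}=\begin{cases}
n & \text{if }J\text{ has type }A_{n-1}\text{ and }\Gamma_{J}\text{ acts trivially on }J,\\
2 & \text{otherwise.}
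\end{cases}
\]

\begin{defn}
The field $L$ is \emph{large for} $G$ if $k$ is infinite, or if $k$ is finite and $d_{J}\geq n_{J}$ for every isolated $J$.
\end{defn}

The isolated subdiagrams correspond to the simple factors $\Res_{F/\Qp}G'$, with $G'$ absolutely simple, of the adjoint groups of the Levi subgroups of the quasi-split inner form of $G$. The condition is that every field factor of $F\otimes_{\Qp}L$ has degree at least $n$ over $F$ if $G'=PGL_{n}$, and at least $2$ otherwise.

\begin{thm}\label{thm:main}
Let $G$ be any reductive group over $\Qp$, of absolute semisimple rank $r$, and let $k$ be any perfect field of characteristic $p$. Consider the conditions:
\begin{enumerate}
\item $[L:\Qp]>r$.
\item $L$ is large for $G$.
\item For all $b\in G(K)$ and $\mu\in\bC(G_{L})$: $\quad\Adm_{\varphi}(\mu)\neq\emptyset\iff\nu\leq\mu^{\sharp}$.
\item The same equivalence holds for all $b$ and all integral $\mu$.
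\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $G$ is quasi-split, then also $(4)\Rightarrow(2)$. When $L=K$, one may replace $\Adm_{\varphi}(\mu)$ by $X_{\varphi}(\mu)$.
\end{thm}

\begin{proof}
The last sentence is Theorem~\ref{thm:cornut}, and $(3)\Rightarrow(4)$ is trivial. If $k$ is infinite, all four conditions hold, by Lemma~\ref{lem:mazur} and Proposition~\ref{prop:infinite}. Let $k$ be finite. If $d_{J}<n_{J}$ for some isolated $J$, then $d_{J}\leq\#J$, and since $\Gamma$ is transitive on $\Sigma$,
\[
d\leq[\Gamma:\Gamma_{J}]\cdot d_{J}\leq[\Gamma:\Gamma_{J}]\cdot\#J=\#(\Gamma J)\leq r.
\]
This proves $(1)\Rightarrow(2)$. We show $(2)\Rightarrow(3)$ in~\ref{sub:suff} and $(4)\Rightarrow(2)$ in~\ref{sub:nec}.
\end{proof}

\begin{rem}
If $G$ is split, every connected $J$ is isolated and $d_{J}=d$. This gives the table (\ref{eq:table}), and shows that all four conditions are equivalent for $GL_{r+1}$. The implication $(4)\Rightarrow(2)$ can fail if $G$ is not quasi-split: $(3)$ is trivially true when $G_{L}$ is anisotropic modulo its center. For such inner forms we do not give a closed list of the exceptional fields. They have degree at most $r$, and Theorem~\ref{thm:finite} applies to each of them.
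\end{rem}

\subsection{~\label{sub:polytope}}

For $I\subset\Delta$, let $\fa_{I}\subset\fa$ be the span of the coroots of $I$. Write $x=x_{I}+x^{I}$ with $x_{I}\in\fa_{I}$ and $x^{I}$ orthogonal to $\fa_{I}$. If $x\in\bC$, then $x_{I}$ is a non-negative combination of the coroots of $I$. So $x^{I}\leq x$, and $x^{I}\in\bC$ because $\beta(\alpha^{\vee})\leq0$ for distinct $\alpha,\beta\in\Delta$.

\begin{lem}\label{lem:vertices}
Let $x,y\in\bC$ be $\Gamma$-invariant with $y\leq x$. Then $y$ is a convex combination of the points $x^{I}$, for $I\subset\Delta$ stable under $\Gamma$.
\end{lem}

\begin{proof}
For fixed $x$, these $y$ form a compact convex set, so we may assume that $y$ is an extreme point of it. Write $x-y=\sum_{\alpha\in I}c_{\alpha}\alpha^{\vee}$ with all $c_{\alpha}>0$. Then $I$ is $\Gamma$-stable. For small $\vert\epsilon\vert$, the point $y'=y+\epsilon y_{I}$ is $\Gamma$-invariant, and $x-y'$ is still a positive combination of the coroots of $I$. It is also dominant: $\beta(y')=(1+\epsilon)\beta(y)$ for $\beta\in I$, and $\beta(y')\geq\beta(x)$ for $\beta\notin I$. By extremality $y_{I}=0$, so $y=x^{I}$.
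\end{proof}

\subsection{~\label{sub:polygons}}

Call a finite family $(x_{i})$ in $\bC$ \emph{balanced} if there are filtrations $\cF_{i}\in\bF(G_{\Qb})$ of types $x_{i}$ with $\sum_{i}\scal{\cF_{i}}{\Xi}\leq0$ for all $\Xi$. By Proposition~\ref{prop:schubert} for $b=1$, the balanced families with a given index set form a convex cone.

To produce some, choose a field isomorphism $\Qb\simeq\mathbb{C}$. Let $\mathcal{U}$ be a maximal compact subgroup of $G(\mathbb{C})$ containing that of $T(\mathbb{C})$, so that $\fa\subset\sqrt{-1}\,\mathrm{Lie}(\mathcal{U})$. Call a finite family $(x_{i})$ in $\fa$ \emph{closed} if $\sum_{i}\Ad(g_{i})x_{i}=0$ for some $g_{i}\in\mathcal{U}$. The next lemma is the easy half of a well-known equivalence \cite{KaLeMi09}.

\begin{lem}\label{lem:closed}
A closed family in $\bC$ is balanced.
\end{lem}

\begin{proof}
Give $V_{\mathbb{C}}$ a $\mathcal{U}$-invariant Hermitian form. For $g\in\mathcal{U}$ and $x\in\fa$, the element $\Ad(g)x$ acts on $V_{\mathbb{C}}$ as $\sum_{j}a_{j}\pi_{U_{j}}$. Here $a_{j}$ and $U_{j}$ are attached to the filtration $gx$ as in (\ref{eq:scal}), and $\pi_{U}$ is the orthogonal projection onto $U$. We have $\dim(U\cap U')\leq\mathrm{tr}(\pi_{U}\pi_{U'})$, with equality if $U$ or $U'$ is the whole space. Since $a_{j}>0$ for $j\geq1$,
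\[
\scal{gx}{g'x'}\leq\mathrm{tr}\left(\Ad(g)x\circ\Ad(g')x'\,\vert\,V_{\mathbb{C}}\right)\qquad\text{for }g,g'\in\mathcal{U}.
\]
Every filtration has the form $g'x'$, because $G(\mathbb{C})=\mathcal{U}B(\mathbb{C})$. Summing over $i$, we see that the filtrations $g_{i}x_{i}$ have the required property.
\end{proof}

For a connected $J\subset\Delta$, let $G_{J}$ be the corresponding almost simple subgroup of $G_{\mathbb{C}}$, and $w_{J}$ the longest element of its Weyl group. A family in $\fa_{J}$ is \emph{$J$-closed} if it is closed with the $g_{i}$ taken in $\mathcal{U}\cap G_{J}$.

\begin{lem}\label{lem:regular}
Let $x\in\fa_{J}$. The family made of $q$ copies of $x$ is $J$-closed in each of the following cases:
\begin{enumerate}
\item $J$ has type $A_{n-1}$ and $q\geq n$;
\item $J$ has type $D_{n}$ with $n$ odd and $q\geq4$;
\item $J$ has type $E_{6}$ and $q\geq3$;
\item $w_{J}x=-x$ and $q\geq2$.
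\end{enumerate}
\end{lem}

\begin{proof}
In case $(1)$, $x$ is a real diagonal matrix of trace $0$. Its matrix in the Fourier basis has zero diagonal. Let $\zeta$ be a primitive $q$-th root of unity. Conjugation by $\mathrm{diag}(\zeta,\zeta^{2},\dots,\zeta^{n})$ multiplies the $(j,l)$ entry by $\zeta^{j-l}$, which differs from $1$ for $j\neq l$. The conjugates of $x$ by the $q$ powers of this unitary matrix thus add up to $0$.

In the other cases, $x$ lies in the span of the coroots of a subsystem subgroup of $G_{J}$ whose factors have type $A$, and we apply $(1)$ to each factor. For $(2)$, take $D_{3}\times D_{2}^{(n-3)/2}=A_{3}\times A_{1}^{n-3}$. For $(3)$, take $A_{2}^{3}$. For $(4)$, recall that $w_{J}$ is the product of the reflections in a set of pairwise strongly orthogonal roots \cite{Ko12}. These give commuting subgroups of type $A_{1}$ whose coroots span the $(-1)$-eigenspace of $w_{J}$.
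\end{proof}

\subsection{$(2)\Rightarrow(3)$\label{sub:suff}}

Let $k$ be finite and $L$ large for $G$. Write $x^{\ast}=-w_{0}x$ for $x\in\bC$.

\begin{prop}\label{prop:vertex}
For every $\mu\in\bC(G_{L})$ and every $\Gamma$-stable $I\subset\Delta$, the family made of the $\mu_{i}$, $i\in\Sigma$, and of $(\sum_{i}\mu_{i}^{I})^{\ast}$ is balanced.
\end{prop}

\begin{proof}
Let $\mathcal{C}$ be the set of $(x_{i})\in\bC^{\Sigma}$ which become balanced when $(\sum_{i}x_{i}^{I})^{\ast}$ is appended. It is a convex cone. It contains $(x_{i})$ whenever the family of projections $(x_{i,J})$ is $J$-closed for each connected component $J$ of $I$. Indeed there are then $g_{i}\in\mathcal{U}$ with $\sum_{i}\Ad(g_{i})x_{i}=\sum_{i}x_{i}^{I}$, and Lemma~\ref{lem:closed} applies because $y^{\ast}$ is conjugate to $-y$.

Let $\omega_{\alpha}\in\fa_{\Delta}$ be the fundamental coweights. The projection $\omega_{\alpha,J}$ is the fundamental coweight of $J$ at $\alpha$ if $\alpha\in J$, and it is $0$ otherwise. Write
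\[
\mu_{i}=\mu_{i}^{\Delta}+\sum_{\alpha\in\Delta}\alpha(\mu_{i})\,\omega_{\alpha}.
\]
The central terms and the terms with $\alpha\notin I$ project to $0$ in $\fa_{I}$, so they form a family in $\mathcal{C}$. The function $(i,\alpha)\mapsto\alpha(\mu_{i})$ is non-negative and $\Gamma$-invariant. It is therefore enough, for each component $J$ of $I$, to partition $\Sigma\times J$ into subsets $O$, each contained in a $\Gamma$-orbit, for which the family
\[
x_{i}(O)=\sum_{\alpha:\,(i,\alpha)\in O}\omega_{\alpha,J}\qquad(i\in\Sigma)
\]
is $J$-closed. Note that $J$ is isolated. Let $\alpha\mapsto\overline{\alpha}=-w_{J}\alpha$ be its opposition involution. If this involution is non-trivial, then $J$ has type $A_{n-1}$, $D_{n}$ with $n$ odd, or $E_{6}$, and $J$ has no other non-trivial automorphism. Fix $\alpha\in J$, with stabilizer $\Gamma_{\alpha}\subset\Gamma_{J}$, and an orbit $R$ of $\Gamma_{\alpha}$ on $\Sigma$. There are three cases.

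\emph{Case 1: $\overline{\alpha}=\alpha$.} Take $O=R\times\{\alpha\}$. An automorphism of a connected Dynkin diagram moves a vertex to an adjacent one only when it exchanges the two middle vertices of a diagram $A_{2m}$, and these vertices are opposite. So $\{\alpha\}$ is isolated and $\#R\geq2$. Lemma~\ref{lem:regular}$(4)$ applies to $\omega_{\alpha,J}$.

\emph{Case 2: $\overline{\alpha}\neq\alpha$ and $\Gamma_{J}$ acts trivially on $J$.} Take $O=R\times\{\alpha\}$ again. Every connected $J'\subset J$ is isolated, with stabilizer $\Gamma_{J}=\Gamma_{\alpha}$. According as $J$ has type $A_{n-1}$, $D_{n}$ or $E_{6}$, choose $J'$ of type $A_{n-1}$, $A_{3}$ or $A_{2}$. We get $\#R\geq n$, $4$ or $3$, and Lemma~\ref{lem:regular} applies.

\emph{Case 3: $\overline{\alpha}\neq\alpha$ and $\theta\alpha=\overline{\alpha}$ for some $\theta\in\Gamma_{J}$.} Then $\Gamma_{\alpha}$ has index $2$ in $\Gamma_{J}$. Take the $\Gamma_{J}$-orbit $O=(R\times\{\alpha\})\cup(\theta R\times\{\overline{\alpha}\})$. If $R$ and $\theta R$ are disjoint, the non-zero terms of the family can be grouped in pairs $(\omega_{\alpha,J},\omega_{\overline{\alpha},J})$, which are $J$-closed since $\omega_{\overline{\alpha},J}=-w_{J}\omega_{\alpha,J}$. Otherwise $R=\theta R$ is an orbit of $\Gamma_{J}$, so $\#R\geq2$, and Lemma~\ref{lem:regular}$(4)$ applies to $\omega_{\alpha,J}+\omega_{\overline{\alpha},J}$.
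\end{proof}

Suppose now that $\nu\leq\mu^{\sharp}$. Since $\sum_{i}\mu_{i}^{I}=d\,(\mu^{\sharp})^{I}$, Lemma~\ref{lem:vertices}, Proposition~\ref{prop:vertex} and convexity show that the family made of the $\mu_{i}$ and of $d\nu^{\ast}$ is balanced. Choose filtrations which witness this. After a translation by $G(\Qb)$, the last one is $d\cF_{N}^{\iota}$. By (\ref{eq:opp}), the others form a $\gamma$-semistable family, so $\Adm_{\varphi}(\mu)\neq\emptyset$ by Theorem~\ref{thm:finite}. The reverse implication is Lemma~\ref{lem:mazur}.

\subsection{$(4)\Rightarrow(2)$\label{sub:nec}}

Let $G$ be quasi-split, and take $T$ and $B$ defined over $\Qp$. Suppose that some isolated $J$ has a $\Gamma_{J}$-orbit $R\subset\Sigma$ with $\#R<n_{J}$, and put $I=\Gamma J$. Pick $i_{0}\in R$ and an end vertex $\alpha$ of $J$. Let $O$ be the $\Gamma$-orbit of $(i_{0},\alpha)$ in $\Sigma\times\Delta$, and set
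\[
\mu_{i}=c\sum_{\beta:\,(i,\beta)\in O}\omega_{\beta},\qquad\nu=\frac{1}{d}\sum_{i}\mu_{i}^{I},
\]
where $c\geq1$ is an integer for which all these vectors are integral. The family $(\mu_{i})$ is $\Gamma$-equivariant, so it comes from a dominant cocharacter $\mu$ of $T_{L}$. The cocharacter $\nu=(\mu^{\sharp})^{I}$ is dominant and defined over $\Qp$, and $\nu\leq\mu^{\sharp}$. It is the Newton type of $b=\nu(p)$. For this $b$, the element $\gamma=\nu(p^{s})$ is central in the standard Levi subgroup $M$ of type $I$, so $M\subset Z$. By Theorem~\ref{thm:finite}, it suffices to show that every $M$-equivariant map $\ell:E_{m}\rightarrow\chi_{m}$ is zero.

Let $V_{i}\subset V(m\mu_{i})$ be the sum of the weight spaces whose weights differ from the highest one by a combination of roots in $I$. It is the irreducible $M$-module with the same highest weight. The weight $\chi_{m}\vert T=\scal{m\sum_{i}\mu_{i}^{I}}{-}$ differs from the highest weight of $E_{m}$ by a combination of roots in $I$. Its weight space is therefore contained in $\otimes_{i}V_{i}$, and $\ell$ vanishes on all other weight spaces. Since $\chi_{m}$ is trivial on $G_{J}$, it remains to see that $\otimes_{i}V_{i}$ does not contain the trivial representation of $G_{J}$.

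We have $O\cap(\Sigma\times J)=\Gamma_{J}\cdot(i_{0},\alpha)$. Hence $G_{J}$ acts trivially on $V_{i}$ for $i\notin R$, while for $i\in R$ the module $V_{i}$ is a multiple of a non-trivial irreducible representation of $G_{J}$. This settles the case $\#R=1$. Otherwise $J$ has type $A_{n-1}$ with trivial $\Gamma_{J}$-action, and $\#R<n$. The irreducible representations in question are then positive symmetric powers of the standard representation of $SL_{n}$ attached to $\alpha$. By Pieri's rule, their tensor product involves only non-empty Young diagrams with at most $\#R<n$ rows, so it has no invariants. This completes the proof of Theorem~\ref{thm:main}.

\section{Hyperspecial Points\label{sec:hyper}}

In this section $G$ is unramified, $L=K$, and $k$ is any perfect field. We determine how much integrality can be asked of the points of $X_{\varphi}(\cF)$ (Theorem~\ref{thm:vertex}), and show that Theorem~\ref{thm:main} has no hyperspecial analog in general (Remark~\ref{rem:sp4}).

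\subsection{~}

Take $T$ and $B=TU$ defined over $\Qp$. Let $X_{0}\subset X$ be the extended building of $G$ over $\Qp$. A \emph{vertex} of $X_{0}$ is a point lying above a vertex of the reduced building. Let $\cA\subset X$ be the apartment of the maximal split subtorus of $T_{K}$, and $\mathbf{a}\subset\cA$ a $\sigma$-stable closed alcove. Let $G(K)_{1}$ be the group generated by the parahoric subgroups, and $\kappa$ the projection of $G(K)$ onto the abelian group $\Lambda=G(K)/G(K)_{1}$.

We use the following facts \cite{BrTi72,Ti79}. Each orbit of $G(K)_{1}$ on $X$ meets $\mathbf{a}$ exactly once, and an element of $G(K)_{1}$ which fixes a point fixes its closed facet pointwise. The fixed points of $\sigma$ in a $\sigma$-stable closed facet of $\mathbf{a}$ form a closed facet of $X_{0}$. Each alcove has a $U(K)$-translate in $\cA$, and each $U(K)$-orbit meets $\cA$ exactly once. In particular, any alcove and any filtration are adapted to a common maximal split torus. If $\cF$ is the filtration of a cocharacter $\lambda$ of such a torus, then $y+\cF=\lambda(p)^{-1}y$ on its apartment.

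An integral $\mu\in\bC(G_{K})$ is a cocharacter of $T_{K}$. The \emph{Kottwitz condition} on $(b,\mu)$ is that $\kappa(b)-\kappa(\mu(p))\in(1-\sigma)\Lambda$.

\begin{thm}\label{thm:vertex}
Let $\mu\in\bC(G_{K})$ be integral.
\begin{enumerate}
\item If $(b,\mu)$ satisfies the Kottwitz condition and $\cF\in\Adm_{\varphi}(\mu)$, then $X_{\varphi}(\cF)$ meets $G(K)\cdot v$ for some vertex $v$ of $X_{0}$.
\item If $\mu$ is regular and $v$ is any vertex of $X_{0}$, there are $b$ and $\cF$ as in $(1)$ such that every point of $X_{\varphi}(\cF)$ has the same image as $v$ in the reduced building.
\end{enumerate}
Consequently, $X_{\varphi}(\cF)$ contains a hyperspecial point for all $(\mu,b,\cF)$ as in $(1)$ if and only if the adjoint group of $G$ is a product of groups $\Res_{F/\Qp}PGL_{n}$.
\end{thm}

\begin{proof}
Write $\psi(y)=\varphi(y)+\cF$.

$(1)$ Conjugating $(\varphi,\cF)$ by $G(K)$, we may assume that $\kappa(b)=\kappa(\mu(p))$. By Theorem~\ref{thm:cornut}, $\psi$ has a fixed point $x$. Conjugating again by $G(K)_{1}$, we may assume that $x\in\mathbf{a}$. A torus adapted to $\varphi(\mathbf{a})$ and $\cF$ gives a conjugate $\lambda$ of $\mu$ such that $\psi=g\sigma$ on $\mathbf{a}$, where $g=\lambda(p)^{-1}b\in G(K)_{1}$. Since $g\sigma(x)=x$ and $\sigma(x)\in\mathbf{a}$, we get $\sigma(x)=x=gx$. So $g$ fixes the closed facet of $x$, and $\psi$ fixes the $\sigma$-invariant points of this facet. One of them is a vertex of $X_{0}$.

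$(2)$ We may assume that $v\in\mathbf{a}$. The reflections in the walls of $\mathbf{a}$ through $v$ generate a finite group $W_{v}$, and $\sigma$ permutes them. Let $w$ be the product of one reflection from each $\sigma$-orbit. The twisted Coxeter element $w\sigma$ fixes no non-zero vector in the span of the coroots of $W_{v}$ \cite[\S7]{Sp74}. Its fixed points in $\cA$ are thus those of $W_{v}$ and $\sigma$. As $v$ is a vertex of $X_{0}$, they all have the same image as $v$ in the reduced building.

Lift $w$ to $\dot{w}\in G(K)_{1}$, put $b=\mu(p)\dot{w}$, and let $\cF$ be the filtration of $\mu$. The Kottwitz condition holds, and $\psi=w\sigma$ on $\cA$. In particular $\psi(v)=v$, so $(\varphi,\cF)$ is weakly admissible. Since $X_{\varphi}(\cF)$ is convex, it now suffices to show that $\psi$ maps a neighborhood of $v$ in $X$ into $\cA$.

Let $v'=\varphi(v)\in\cA$, so that $v'+\mu=v$. A point $y$ near $v'$ lies in a closed alcove containing $v'$. Hence $y=hy'$, where $h\in U(K)$ fixes $v'$ and $y'\in\cA$ is at the same distance from $v'$ as $y$. The element $h$ fixes $v'$ and all dominant filtrations, so it fixes the sector $v'+\bC(G_{K})$ pointwise. As $\mu$ is regular, this sector is a neighborhood of $v$ in $\cA$. For $y$ close enough to $v'$, we get $y+\cF=h(y'+\mu)=y'+\mu\in\cA$, as required.

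By $(1)$ and $(2)$, hyperspecial points always exist if and only if all vertices of $X_{0}$ are hyperspecial. By the tables of \cite[\S4]{Ti79}, this happens exactly for the stated groups.
\end{proof}

\subsection{~}

Together, Theorems~\ref{thm:main} and~\ref{thm:vertex} show that if $K$ is large for $G$ and $\mu$ is integral, then Mazur's inequality and the Kottwitz condition force $X_{\varphi}(\mu)$ to contain a conjugate of a vertex of $X_{0}$. For algebraically closed $k$, this vertex can be chosen hyperspecial by \cite{Ga10}. That refinement fails over every finite field.

\begin{rem}\label{rem:sp4}
Let $k=\mathbb{F}_{p^{s}}$ and $G=Sp_{4}$. Let $v\in X_{0}$ be a non-special vertex. Its reductive quotient is $SL_{2}\times SL_{2}$, and its link in $X$ is the join of two copies of $\mathbb{P}^{1}(k)$. Choose $e\in SL_{2}(\mathbb{F}_{p})$ with no fixed point on $\mathbb{P}^{1}(\mathbb{F}_{p})$. By Lang's theorem, $e=h^{-1}\sigma^{s}(h)$ for some $h\in SL_{2}(\overline{k})$, and then $c=h\sigma(h)^{-1}$ lies in $SL_{2}(k)$. The fixed points of $c\sigma$ on $\mathbb{P}^{1}(\overline{k})$ form the set $h\cdot\mathbb{P}^{1}(\mathbb{F}_{p})$, and none of them is $k$-rational. Let $b$ be a lift of $(c,c)$ to the parahoric subgroup of $v$. Then $\varphi$ fixes $v$ but no direction at $v$, so $X_{\varphi}(0)=\{v\}$ by convexity. Here $\nu=0$ and $\Lambda=0$, yet $X_{\varphi}(0)$ has no hyperspecial point.
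\end{rem}

\end{document}
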